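\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Mlt}{\operatorname{Mlt}}

\title{Polynomial growth and nilpotency for loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We extend Gromov's theorem on groups of polynomial growth to arbitrary
loops. If the growth of a finitely generated loop is measured by counting
compositions of left and right multiplications, then it is polynomial
precisely when the multiplication group is virtually nilpotent. Such a
loop can be written in polynomial coordinates, and it has a normal subloop
of finite index which is nilpotent for the commutator-associator
filtration. For automorphic, conjugacy closed, Moufang and linear loops
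it is enough to count elements, as one does for groups.
\end{abstract}

\maketitle

The growth of a finitely generated group can be measured by counting
either of two kinds of objects:

\smallskip
the elements that can be written with at most $n$ letters;

\smallskip
or the maps $x\mapsto axb$ such that $a$ and $b$ together can be written
with at most $n$ letters.

\smallskip\noindent
The second number lies between the first one and its square. By the
theorems of Wolf \cite{Wolf} and Gromov \cite{Gromov}, each of them is
bounded by a polynomial exactly when the group is virtually nilpotent.

Both counts make sense for a loop, where the maps to be counted are the
compositions of left and right multiplications and of their inverses, but
they are no longer comparable. The number of elements (for earlier work
on the growth of loops see \cite{BST,PSS}) says little about a general
loop: it may grow linearly while no infinite subloop is nilpotent. Our
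subject is the second count.

The relevant notion of nilpotency is not that of Bruck \cite{Bruck},
which allows exponential growth already in class two. It is the one based
on Mostovoy's commutator-associator filtration \cite{M1}. In \cite{M2}
Mostovoy proved the Jennings theorem for this filtration and proposed it
as the setting for extending the theory of nilpotent groups to loops.
Mostovoy, P\'erez-Izquierdo and Shestakov later developed the Lie theory
of nilpotent loops \cite{MPS1} and showed that a torsion-free nilpotent
loop has a nilpotent left multiplication group \cite{MPS2}. Related
results on the multiplication group are due to Bruck and to
Semani\v sinov\'a and Stanovsk\'y, see \cite{SS}.

We show that this kind of nilpotency is forced by growth alone. A finitely
generated loop has polynomial growth if and only if its multiplication
group is virtually nilpotent, and if and only if it embeds into a finite
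extension, of an explicit form, of a nilpotent polynomial loop on $\Q^n$.
No identities are assumed. For several classical families of loops the two
counts are polynomially equivalent, so that Gromov's theorem holds for
them with the usual definition of growth. For linear loops in
characteristic zero we also show that there is no intermediate growth.

The multiplication group of a finitely generated loop need not be finitely
generated, and an infinitely generated group with a length function of
polynomial growth need not be virtually nilpotent \cite{CR}. Hence
Gromov's theorem cannot simply be applied to it. Most of our work goes into
showing that polynomial growth makes this group finitely generated. We use
the structure theorem for approximate groups of Breuillard, Green and Tao
\cite{BGT}, so no new proof of the associative case is claimed. The bounds
are not effective, and we do not compute the degree of growth.

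\section{Translations}

\subsection{The growth of a loop}
Throughout, $L$ is a loop generated by a finite set $S$ containing $1$.
The {\em length} $|a|$ of $a\in L$ is the least number of letters in a
word that represents $a$ and is formed from the elements of $S$ by the
multiplication and the two divisions. Let $\alpha(n)$ be the number of
elements of length at most $n$.

The {\em translations} by $a$ are the maps $\lambda_a(x)=ax$ and
$\rho_a(x)=xa$. All the translations together generate the {\em
multiplication group} $M=\Mlt L$. For $g\in M$ let $|g|$ be the minimum of
$|a_1|+\ldots+|a_k|$ over all expressions of $g$ as a product of
translations by $a_1,\ldots,a_k$ or their inverses. Then
$$|gh|\leq |g|+|h|,\qquad |g^{-1}|=|g|,\qquad |g(x)|\leq |g|+|x|.$$
The set $B_n=\{g\in M: |g|\leq n\}$ is finite. We write $\beta(n)$ for its
size and $M_n$ for the subgroup that it generates. The loop $L$ has {\em
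polynomial growth} if $\beta(n)\leq Cn^d$ for some $C,d$ and all
$n\geq 1$. This does not depend on the choice of $S$.

The letter $C$ denotes constants, which may change from line to line.
Finite subsets of $M$ named $\Sigma$ or $\Theta$ are always symmetric and
contain the identity.

Recall from \cite{Bruck} that the $M$-invariant partitions of $L$ are the
partitions into the cosets of normal subloops. In particular, if $Z$ is
normal in $M$, the $Z$-orbits are the cosets of the normal subloop $Z(1)$,
and $\Mlt(L/Z(1))$ is a quotient of $M/Z$. We shall also use three facts
about a finitely generated virtually nilpotent group. Its subgroups are
finitely generated, they are closed in the profinite topology
\cite{Segal}, and they are at most polynomially distorted \cite{Osin}.

A loop is {\em automorphic} if the stabiliser of $1$ in $M$ consists of
automorphisms. We call it {\em linear} if it embeds into the multiplicative
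structure of a finite-dimensional, not necessarily associative, algebra
over a field.

\begin{lemma}\label{lemma:counts}
We always have $\alpha(n)\leq\beta(n)$. If $L$ is automorphic, linear,
Moufang or conjugacy closed, then $\beta(n)\leq\alpha(Cn)^C$.
\end{lemma}

\begin{proof}
The map $a\mapsto\lambda_a$ is injective. In an automorphic loop an
element of $M$ is determined by its values on $S$. In a linear loop it is
determined by its values on a basis of the span of $L$ chosen inside $L$.

Moufang loops satisfy $a(xy)=(axa)(a^{-1}y)$ and $(xy)a=(xa^{-1})(aya)$.
Conjugacy closed loops satisfy $a(xy)=((ax)/a)(ay)$ and
$(xy)a=(xa)(a\backslash(ya))$. In both cases, for each $g\in B_n$ there
are $g',g''\in B_{2n}$ with $g(xy)=g'(x)g''(y)$. Triples with this
property form a group, and when $g'(1)=g''(1)=1$ the map $g$ is an
automorphism. Hence $g$ is determined by $g'(1)$, $g''(1)$ and its values
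on $S$.
\end{proof}

\subsection{Triangular loops}
We follow the terminology of \cite{M2}. The commutator is
$(ba)\backslash(ab)$ and the associator is $(a(bc))\backslash((ab)c)$.
The {\em deviations} are obtained from the associator by repeatedly
replacing a function $A(x)$ of one of the arguments with
$(A(x)A(y))\backslash A(xy)$. Each of these operations takes the value $1$
when one of its arguments is $1$. A descending filtration
$K=K_1\supseteq K_2\supseteq\ldots$ of a loop $K$ by normal subloops is an
{\em $N$-sequence} if these operations send elements of
$K_{n_1},\ldots,K_{n_s}$ into $K_{n_1+\ldots+n_s}$. The smallest
$N$-sequence is the {\em commutator-associator filtration} $\gamma_nK$;
for groups it is the lower central series. The loop $K$ is {\em nilpotent}
if $\gamma_nK=1$ for some $n$. It is {\em torsion-free} if no element
other than $1$ is sent to $1$ by a one-letter word of non-zero degree.

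Let $Q$ be a finite loop and $V=V_1\oplus\ldots\oplus V_c$ a
finite-dimensional $\Q$-vector space. For $x\in V$ write
$x_{<i}=(x_1,\ldots,x_{i-1})$. A loop structure on $Q\times V$ with the
identity $(1,0)$ is {\em triangular} if $(p,x)(q,y)=(pq,z)$ with
\begin{equation}\label{formula:tri}
z_i=A^i_{p,q}\,x_i+B^i_{p,q}\,y_i+f^i_{p,q}(x_{<i},y_{<i}),
\end{equation}
where the $f^i_{p,q}$ are polynomial maps and, for each $i$, the operators
$A^i_{p,q}$ and $B^i_{p,q}$ lie in one finite subgroup of $GL(V_i)$. This
is modelled on the Mal'cev coordinates in a nilpotent group.

\begin{lemma}\label{lemma:tri}
If $L$ is a subloop of a triangular loop $Q\times V$, then $M$ is
virtually nilpotent. The normal subloop $K=L\cap(1\times V)$ has finite
index and is torsion-free and nilpotent.
\end{lemma}

\begin{proof}
Give the coordinates on $V_i$ the weight $w_i$, where the integers
$1=w_1<w_2<\ldots$ are chosen one after another so that each $f^i_{p,q}$
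has weighted degree at most $w_i$. Call a polynomial map to $V$ {\em
filtered} if, for each $i$, its $i$th component has weighted degree at
most $w_i$. Compositions of filtered maps are filtered. The product is
filtered, and so are the divisions, as one sees by solving
(\ref{formula:tri}) for $i=1,2,\ldots$ in turn.

Therefore $\Mlt(Q\times V)$ acts faithfully on the finite-dimensional
space of the functions that are polynomials of weighted degree at most
$w_c$ on each $p\times V$. The elements that fix $Q$ pointwise and have
the form $x_i\mapsto x_i+f(x_{<i})$ on each $p\times V$ make up a subgroup
of finite index. This subgroup acts by unitriangular matrices if the
monomials are ordered lexicographically, starting with the last variable.
Hence it is nilpotent. The group $M$ is a quotient of a subgroup of
$\Mlt(Q\times V)$.

Since $(1,0)$ is the identity, $A^i_{1,1}=B^i_{1,1}=1$ and
$f^i_{1,1}(0,0)=0$. Thus a word of degree $d$ multiplies the first
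non-zero coordinate of $x\in K$ by $d$, and $K$ is torsion-free. Let $K_n$
consist of the $x\in K$ with $x_i=0$ whenever $w_i<n$. This is a normal
subloop of $K$, trivial for $n>w_c$. The commutator, the associator and
the deviations on $1\times V$ are filtered maps, and each of their
monomials involves every argument. A monomial that does not vanish on
arguments from $K_{n_1},\ldots,K_{n_s}$ therefore has weight at least
$n_1+\ldots+n_s$. It follows that the $K_n$ form an $N$-sequence.
\end{proof}

\subsection{Interpolation}
We need a way to recover the translations by a long word from the
translations by shorter words. It rests on the calculus of cubes in
nilpotent groups, which goes back to Lazard, Leibman, and Host and Kra;
see \cite[Section 2.2]{Candela}.

Let $N$ be a nilpotent group of class at most $c\geq 1$. Set $k=c!+1$ and
$[k]=\{1,\ldots,k\}$, and order the subsets of $[k]$ linearly so that
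smaller subsets come first. A function $x$ on these subsets with values in
$N$ has a unique expansion as an ordered product
$$x(I)=\prod_{J\subseteq I}x_J.$$
The {\em coefficient} $x_J$ is a fixed word in the values $x(I)$ with
$I\subseteq J$. We say that $x$ has {\em degree at most $e$} if
$x_J\in\gamma_{i+1}N$ whenever $|J|>ie$.

Such functions form a group under pointwise multiplication. Indeed, let
$\Gamma_J$ be the group of those of them whose only non-trivial
coefficient, if any, is $x_J$. Then
$[\Gamma_J,\Gamma_{J'}]\subseteq\Gamma_{J\cup J'}$, so the group generated
by the $\Gamma_J$ is their ordered product.

\begin{lemma}\label{lemma:cube}
Let $H$ be any subgroup of $N$. If $p$ has degree at most $1$ and
$x(I)\in p(I)H$ for all $I$, then $x_{[k]}\in H$.
\end{lemma}

\begin{proof}
Set $H_i=(\gamma_iN)H$. Note that $H_{i+1}$ is normal in $H_i$. We show
that $x_J\in H_i$ whenever $|J|>(i-1)!$; the lemma is the case $i=c+1$.
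For $i=1$ this is trivial. Assume it for some $i$ and set $e=(i-1)!$.

Write $x=tx'$, where $t$ collects the coefficients with $|J|\leq e$ and
$x'$ the remaining ones. Then $x'$ takes values in $H_i$. The function
$f=t^{-1}p$ has degree at most $e$, and $f(I)\in x'(I)H$ for all $I$. So
$f$ also takes values in $H_i$, and $f$ and $x'$ agree modulo $H_{i+1}$.
Their coefficients then agree modulo $H_{i+1}$ as well. If $|J|>ie=i!$, we
have $f_J\in\gamma_{i+1}N$ and $x'_J=x_J$. Hence $x_J\in H_{i+1}$.
\end{proof}

\begin{lemma}\label{lemma:pump}
Let $G$ be a group with a nilpotent normal subgroup $N$ of finite index.
There is an integer $m\geq 2$ with the following property. Let
$g=\sigma_1\ldots\sigma_n$, with $n\geq m$, be a word whose letters are
elements of $G$. Call a word obtained from it by erasing at least $n/m$
letters a {\em reduction}, and suppose that an element $\phi(w)\in G$ is
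assigned to each reduction $w$. Then there is a product $h$ of at most $m$
elements $\phi(w)^{\pm1}$ such that, for every action of $G$, all points
$o,y$ and all $f\in G$,
\begin{equation}\label{formula:pump}
\phi(w)\,y=fw\,o\ \text{ for all reductions } w
\quad\Longrightarrow\quad h\,y=fg\,o.
\end{equation}
The coset $hN$ depends only on the cosets of the $\sigma_i$ and of the
$\phi(w)$.
\end{lemma}

\begin{proof}
Let $q$ be the index of $N$, and let $k$ be as above. By Folkman's finite
unions theorem \cite[Section 3.4]{GRS} there is $t$ such that, whenever
the non-empty subsets of $[t]$ are given $q$ colours, one can find $k$
disjoint non-empty subsets all of whose non-empty unions have the same
colour.

Take $m\geq 2qt$ and cut $g$ into $qt$ pieces, each with at least $n/m$
letters. Among the $qt+1$ initial segments so obtained, counting the empty
one, $t+1$ lie in one coset of $N$. Hence $g=vu_1\ldots u_tv'$, where each
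$u_j$ has at least $n/m$ letters and its value lies in $N$. Colour a
non-empty set $D\subseteq[t]$ by the coset $\phi(w)N$, where $w$ is
obtained by erasing the $u_j$ with $j\in D$. Let $D_1,\ldots,D_k$ be the
sets given by Folkman's theorem. All these choices can be made to depend
only on the cosets mentioned in the statement.

For $I\subseteq[k]$ let $w_I$ be the result of erasing the $u_j$ with
$j\in\bigcup_{i\notin I}D_i$. Thus $w_{[k]}=g$, and the other $w_I$ are
reductions. For $I\neq[k]$ the element
$x(I)=\phi(w_\emptyset)^{-1}\phi(w_I)$ lies in $N$. These values determine
the coefficients $x_J$ with $J\neq[k]$. Set
$$h=\phi(w_\emptyset)\prod_{J\neq[k]}x_J.$$
Then $hN=\phi(w_\emptyset)N$, and $h$ is a product of a bounded number of
the $\phi(w)^{\pm1}$. We take $m$ to be at least this number.

Suppose that the hypothesis in (\ref{formula:pump}) holds. Set
$f_1=\phi(w_\emptyset)^{-1}f$, so that $y=f_1w_\emptyset\,o$, and let
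$$p(I)=f_1\,w_Iw_\emptyset^{-1}\,f_1^{-1}.$$
This function is a product of $N$-valued functions, each of which depends
only on whether one particular $i$ belongs to $I$. Hence it has degree at
most $1$. For $I\neq[k]$ we have $x(I)y=f_1w_I\,o=p(I)y$. Put
$x([k])=p([k])$ and apply Lemma~\ref{lemma:cube} to the stabiliser of $y$
in $N$. It shows that $x_{[k]}$ fixes $y$. Therefore
$hy=\phi(w_\emptyset)p([k])y=fg\,o$.
\end{proof}

The lemma applies to loops because of the identity
$\lambda_b(y)=\rho_y(b)$. Suppose that $M$ is virtually nilpotent, let
$o\in L$ and take $G=M$, $\phi(w)=\lambda_{w(o)}$. The hypothesis in
(\ref{formula:pump}) holds for every $y\in L$, with $f=\rho_y$. Hence
\begin{equation}\label{formula:h}
h=\lambda_{g(o)}.
\end{equation}
Here and below, the same holds with left and right interchanged.

\begin{corollary}\label{cor:comb}
Let $M$ be virtually nilpotent. For each finite $\Sigma\subseteq M$ there
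are a finite $\Sigma'\subseteq M$ and $C$ such that, for all $n\geq 1$,
the translations by the elements of $\Sigma^n(1)$ are products of at most
$Cn^C$ elements of $\Sigma'$.
\end{corollary}

\begin{proof}
Let $\Sigma'$ consist of the translations by the elements of
$\Sigma^m(1)$ and their inverses. By (\ref{formula:h}), the number $l(n)$
of factors needed satisfies $l(n)\leq m\,l(\lfloor n-n/m\rfloor)$ for
$n>m$.
\end{proof}

\subsection{Virtually nilpotent multiplication groups}

\begin{prop}\label{prop:fg}
If $M$ is virtually nilpotent, then it is finitely generated, and the
translations by $a$ have word length at most $C|a|^C$ in its generators.
In particular, $L$ has polynomial growth.
\end{prop}

\begin{proof}
The last assertion follows from the others and Wolf's theorem. By
Corollary~\ref{cor:comb}, it suffices to find a finite $\Sigma\subseteq M$
such that every $a\in L$ lies in $\Sigma^{l}(1)$ with $l\leq C|a|^C$. Let
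$N$ be a nilpotent normal subgroup of finite index in $M$. We use
induction on its class $c$. If $c=0$, the group $M$ is finite.

Let $Z=\gamma_cN$. It is normal in $M$, and each of its elements has
finitely many conjugates in $M$. The induction assumption for $L/Z(1)$
gives a finite $\Sigma_0\subseteq M$ and, for each $a$, an element
$a^\circ$ of the orbit $Z(a)$ that lies in $\Sigma_0^{l}(1)$ with
$l\leq C|a|^C$. Enlarging $\Sigma_0$, we may assume that $s^\circ=s$ for
$s\in S$. Let $\Sigma_1=\Sigma_0\cup\Sigma_0'$, where $\Sigma'_0$ is given
by Corollary~\ref{cor:comb}.

Let $H$ be the stabiliser of the set $Z(1)$ in $\langle\Sigma_1\rangle$.
Choose a finite symmetric set of generators $h_j$ of $H$, and write
$h_j(1)=z_j(1)$ with $z_j\in Z$. Let $\Theta$ be the finite set made of
the identity and the conjugates in $M$ of the $z_j^{\pm1}$. The relation
$x\in\Theta^i(y)$ is symmetric and $M$-invariant. In particular, a product
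of $i$ of the $h_j$ sends $1$ into $\Theta^i(1)$. Since $H$ is
polynomially distorted, we obtain
\begin{equation}\label{formula:dist}
x,y\in\Sigma_1^n(1),\quad x\in Z(y)\quad\Longrightarrow\quad
x\in\Theta^{l}(y)\ \text{ with } l\leq Cn^C.
\end{equation}

Let $*$ be any of the three loop operations, and suppose that
$a\in\Theta^i(a^\circ)$ and $b\in\Theta^j(b^\circ)$. Then
$a*b\in\Theta^{i+j}(a^\circ*b^\circ)$. For the product this follows from
the invariance. If $x=a\backslash b$, then $b=ax\in\Theta^i(a^\circ x)$,
so $a^\circ x\in\Theta^{i+j}(b^\circ)$, and we apply
$\lambda_{a^\circ}^{-1}$. The other division is symmetric.

If $|a|+|b|\leq n$, the elements $a^\circ*b^\circ$ and $(a*b)^\circ$ lie
in one $Z$-orbit. By the choice of $\Sigma_1$, both lie in
$\Sigma_1^l(1)$ with $l$ polynomial in $n$. So (\ref{formula:dist}) gives
$a*b\in\Theta^{i+j+P(n)}((a*b)^\circ)$ for a fixed increasing polynomial
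$P$ with positive integer coefficients. By induction on words, the value
$a$ of a word with $n$ letters lies in $\Theta^{nP(n)}(a^\circ)$. Hence
$\Sigma=\Sigma_0\cup\Theta$ has the required property.
\end{proof}

\begin{prop}\label{prop:coord}
If $M$ is virtually nilpotent, then $L$ embeds into a triangular loop in
such a way that the coordinates of its elements have bounded denominators.
\end{prop}

\begin{proof}
The group $M$ is finitely generated. Let $H$ be the stabiliser of $1$, and
let $N_0$ be a torsion-free nilpotent normal subgroup of finite index. The
group $H\cap N_0$ has finite index in its isolator $H^+$ in $N_0$, and it
is closed in the profinite topology. So there is a normal subgroup
$N\subseteq N_0$ of finite index in $M$ with $N\cap H^+\subseteq H$. Then
$H_0=N\cap H=N\cap H^+$ is isolated in $N$.

Let $\widehat H_0\subseteq\widehat N$ be the rational Mal'cev completions
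\cite{Segal}, with Lie algebras $\mathfrak h\subseteq\mathfrak n$. As
$H_0$ is isolated, $N/H_0$ embeds into $\widehat N/\widehat H_0$. Let
$\mathfrak n_i$ be the lower central series of $\mathfrak n$, and let
$V_i$ be a complement of $\mathfrak n_{i+1}+(\mathfrak h\cap\mathfrak n_i)$
in $\mathfrak n_i$. The map
$$(x_1,\ldots,x_c)\mapsto\exp(x_1)\ldots\exp(x_c)\,\widehat H_0$$
identifies $V=\bigoplus V_i$ with $\widehat N/\widehat H_0$, and the
projection $\widehat N\to V$ is polynomial. The image $Y$ of $N$ in $V$ is
Zariski dense and has bounded denominators. The finite group $H/H_0$ acts
on $V_i\cong\mathfrak n_i/(\mathfrak n_{i+1}+(\mathfrak h\cap\mathfrak n_i))$.

Let $Q=L/N(1)$. For each $p\in Q$ choose $g_p\in M$ sending $1$ into the
coset $p$, with $g_1=1$. Identify $L$ with $Q\times Y$ by
$g_p\nu(1)\mapsto(p,\nu H_0)$, where $\nu\in N$. For $g\in M$ write
$gg_p=g_{p'}\nu_0h$, with $\nu_0\in N$ and $h$ in a fixed transversal of
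$H_0$ in $H$. Then $g$ maps $p\times Y$ to $p'\times Y$ by
$\nu H_0\mapsto\nu_0h\nu h^{-1}H_0$. This is a polynomial map whose degree
is bounded independently of $g$. Modulo $\exp\mathfrak n_{i+1}$, the group
$\exp\mathfrak n_i$ is central and acts by adding vectors to $x_i$.
Therefore the $i$th component of this map is $h\cdot x_i$ plus a function
of $x_{<i}$.

Now fix $p,q\in Q$ and write $(p,x)(q,y)=(pq,z(x,y))$ for $x,y\in Y$. The
function $z$ is a polynomial of bounded degree in each argument when the
other is fixed. Since $Y$ is dense, there are finitely many
$y^{(j)}\in Y$ and polynomials $P_j$ such that
$z(x,y)=\sum_j P_j(y)\,z(x,y^{(j)})$. Hence $z$ extends to a polynomial map
on $V\times V$.

On the dense set $Y\times V$ the derivative of $z_i$ with respect to $y_j$
vanishes for $j>i$, and for $j=i$ it takes values in the finite image of
$H/H_0$. So it is constant for all $j\geq i$. The same holds for the
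derivatives with respect to $x_j$, and $z$ has the form
(\ref{formula:tri}). This formula defines a multiplication on $Q\times V$
with bijective translations. By density, $(1,0)$ is its identity.
\end{proof}

\section{The Gromov theorem}

\begin{theorem}\label{theorem:main}
For a finitely generated loop $L$ the following are equivalent:
\begin{enumerate}
\item $L$ has polynomial growth;
\item the multiplication group of $L$ is virtually nilpotent;
\item $L$ embeds into a triangular loop.
\end{enumerate}
If they hold, the multiplication group is finitely generated, and $L$ has
a normal subloop of finite index which is finitely generated, torsion-free
and nilpotent.
\end{theorem}

By Lemma~\ref{lemma:counts} we obtain a statement in terms of elements.

\begin{corollary}\label{cor:classes}
Let $L$ be a finitely generated automorphic, conjugacy closed, Moufang or
linear loop. The number of elements of length at most $n$ is bounded by a
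polynomial in $n$ if and only if the conditions of
Theorem~\ref{theorem:main} hold.
\end{corollary}

Let $I$ be the augmentation ideal of $\Q L$, and let $D_nL=L\cap(1+I^n)$
be the dimension subloops. By \cite{M2}, $D_nL$ is the isolator of
$\gamma_nL$, and the quotients $D_nL/D_{n+1}L$ are torsion-free abelian
groups.

\begin{corollary}
A finitely generated loop with $\bigcap D_nL=1$ has polynomial growth if
and only if it is nilpotent.
\end{corollary}

\begin{proof}
If $L$ is nilpotent, the dimension series stabilises, so $D_nL=1$ for some
$n$. Then $M$ acts faithfully on $\Q L/I^n$ and trivially on each
$I^j/I^{j+1}$, so it is nilpotent.

Conversely, let $L$ have polynomial growth. The stabilisers in $M$ of the
sets $D_nL$ form a descending chain in which every index is $1$ or
infinite. Since $M$ has finite Hirsch length, the chain stabilises. Hence
$\gamma_nL\subseteq D_nL=1$ for large $n$.
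\end{proof}

\begin{corollary}
Let $L$ be a finitely generated linear loop over a field of characteristic
zero. Either $\alpha(n)$ grows exponentially, or the conditions of
Theorem~\ref{theorem:main} hold.
\end{corollary}

\begin{proof}
Choose a basis of the span of $L$. The structure constants and the
coordinates of the generators generate a field $\mathbf k$, and $M$ is a
linear group over $\mathbf k$. Suppose that $\alpha$ does not grow
exponentially. By Lemma~\ref{lemma:counts} and the theorems of Tits,
Milnor and Wolf \cite{Tits,Milnor,Wolf}, every finitely generated subgroup
of $M$ is virtually nilpotent.

Choose such a subgroup whose Zariski closure has the largest dimension.
The identity component $\mathbf H$ of this closure is nilpotent, and it
does not change when we add finitely many generators. Hence $M$ normalises
$\mathbf H$, and $M/(M\cap\mathbf H)$ is a locally finite linear group
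over $\mathbf k$. By the theorems of Schur and Burnside, a periodic linear
group over a finitely generated field of characteristic zero is finite.
So $M$ is virtually nilpotent.
\end{proof}

\subsection{The outline of the proof}
Conditions (2) and (3) are equivalent by Lemma~\ref{lemma:tri} and
Proposition~\ref{prop:coord}. By Proposition~\ref{prop:fg}, they imply (1)
and the finite generation of $M$.

For the embedding of Proposition~\ref{prop:coord}, the subloop $K$ of
Lemma~\ref{lemma:tri} is finitely generated. Indeed, the map
$x\mapsto x_i$ is a homomorphism from $\{x\in K:x_{<i}=0\}$ into a lattice
in $V_i$. Lifts of generators of the images of these maps generate $K$.

What remains is the following statement.

\begin{lemma}\label{lemma:key}
If $L$ has polynomial growth, then $M$ is finitely generated.
\end{lemma}

Indeed, if $M$ is generated by $B_\ell$, its ball of radius $n$ lies in
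$B_{\ell n}$, and Gromov's theorem gives (2).

We prove Lemma~\ref{lemma:key} in the next section. Polynomial growth
forces an element $u$ of $M$ to be trivial as soon as it is trivial on a
ball of radius about $\log|u|$. On such a ball the translations by a long
word can be computed from those by shorter words, by
Lemma~\ref{lemma:pump}. This gives an induction, which the theory of
approximate groups allows us to start modulo a finite normal subloop. A
second induction removes this subloop.

\subsection{Three examples}
For a function $f:\Z^2\to\Z/2$ with $f(x,0)=f(0,y)=0$, let $L_f$ be the
loop on $\Z\times\Z/2$ with
$$(x,a)(y,b)=(x+y,\ a+b+f(x,y)).$$
It is generated by $(1,0)$ and $(0,1)$, it has class at most two in the
sense of Bruck, and $\alpha(n)\leq 4n+2$.

{\em Counting elements is not enough.} Let $f(x,y)=1$ exactly when
$x=y\neq0$. An infinite subloop contains elements over all the multiples
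of some $k>0$. The associator of elements over $x$, $k$ and $3k$ is
central, and it is non-trivial exactly for $x\in\{k,2k,4k\}$. Its iterated
deviations in the first argument, evaluated on elements over
$k,5k,\ldots,5k$, are therefore all non-trivial. So no infinite subloop is
nilpotent.

{\em A nilpotent subloop of finite index is not enough.} Let $f(x,y)=1$
only for $x=y=1$. Then $2\Z\times\Z/2$ is an abelian normal subgroup of
index two. However, $\lambda_{(3,0)}\lambda_{(2,0)}^{-1}$ and
$\lambda_{(1,0)}$ generate the lamplighter group, and the growth is
exponential. This is why condition (3) involves all the cosets.

{\em A bound for infinitely many radii is not enough,} although it is for
groups \cite{DW}. Take positive integers $k_i$ with $k_{i+1}>2^{k_i+1}$.
Let $f(x,y)=1$ exactly when $x$ and $y$ have the same $2$-adic valuation
and this valuation is one of the $k_i$. For $n=2^{k_{i+1}}-1$, each
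element of $B_n$ has the form $(y,b)\mapsto(y+t,b+\psi(y))$, with
$|t|\leq n$ and $\psi$ of period $2^{k_i+1}$. Hence $\beta(n)\leq3n^2$.
But the least periods occurring in $M$ are unbounded. So $M$ is not
finitely generated, and the growth is not polynomial.

\section{Proof of Lemma~\ref{lemma:key}}

From now on $\beta(n)\leq C_0n^d$, where $d$ is a positive integer. By
Gromov's theorem, every finitely generated subgroup of $M$ is virtually
nilpotent. The first lemma is a variant of Milnor's counting argument
\cite{Milnor}.

\begin{lemma}\label{lemma:rigid}
Let $G\subseteq M$ be generated by a finite set $\Sigma$. There is $C_1$
such that the following holds for all $F\subseteq L$ and $u\in M$. If $u$
maps $gF$ onto itself for all $g\in\Sigma^R$, where
$R\geq C_1\log(|u|+2)$, then it does so for all $g\in G$.
\end{lemma}

\begin{proof}
Let $\Sigma\subseteq B_\ell$. Suppose that $u$ does not preserve the set
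$\sigma_1\ldots\sigma_RF$, where $\sigma_i\in\Sigma$ and $R$ is as small
as possible. Let $H_j$ be the subgroup of the elements of $M$ that
preserve all the sets $gF$ with $g\in\Sigma^{j-1}$, and let $H_0=M$. For
$0\leq j\leq R$ set
$$u_j=(\sigma_1\ldots\sigma_{R-j})^{-1}\,u\,(\sigma_1\ldots\sigma_{R-j}).$$
By the minimality of $R$, we have $u_j\in H_j$. As $u_j$ moves
$\sigma_{R-j+1}\ldots\sigma_RF$, it is not in $H_{j+1}$. Hence the
products $u_0^{\epsilon_0}\ldots u_R^{\epsilon_R}$ with
$\epsilon_j\in\{0,1\}$ are distinct: the coset modulo $H_1$ determines
$\epsilon_0$, and so on. Therefore
$$2^{R+1}\leq C_0\bigl((R+1)(|u|+2\ell R+1)\bigr)^d.$$
This implies $R<C_1\log(|u|+2)$, with $C_1$ depending only on $C_0$, $d$
and $\ell$.
\end{proof}

We use the theorem of Breuillard, Green and Tao \cite[Theorem 1.6]{BGT} in
the following form. Let $A$ be a finite symmetric subset of a group, with
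$1\in A$ and $|A^5|\leq K|A|$. By Ruzsa's covering lemma, $A^2$ is a
$2K$-approximate group. The theorem then provides a subgroup $G_0$ and a
finite normal subgroup $H\subseteq A^8$ of $G_0$ with two properties. The
set $A$ is covered by $q_0$ left cosets of $G_0$, and $G_0/H$ is nilpotent
of class at most $c$, with at most $c$ generators. Here $q_0$ and $c$
depend only on $K$.

\begin{lemma}\label{lemma:scales}
There are $q$ and $c$ such that, for all large $n$, some integer $r$ with
$n\leq r\leq n^4$ has the following properties:
\begin{enumerate}
\item[(a)] $M_r$ has a normal subgroup $N_r$ of index at most $q$ with
$\gamma_{c+1}N_r\subseteq B_{r/3}$;
\item[(b)] each subgroup of $M_r$ of exponent dividing $e$ has at most
$C(e)\,r^d$ elements, where $C(e)$ does not depend on $r$.
\end{enumerate}
\end{lemma}

We call such $r$ {\em good}.

\begin{proof}
Note that if a group is generated by a symmetric set $A$ containing $1$,
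then $A^j$ meets at least $\min(j+1,i)$ left cosets of any subgroup of
index $i$.

Take $K=5^{4d}$ and the corresponding $q_0$ and $c$. Choose an integer $s$
with $5^s\geq q_0$, and set $q_1=5^{4d(s+2)}$. For a large $J$ we look for
$j$ with $s\leq j\leq J$ such that
\begin{equation}\label{formula:good}
\beta(5^{j+1})\leq K\beta(5^j)\qquad\text{and}\qquad
[M_{5^{j+2}}:M_{5^{j-s}}]\leq q_1.
\end{equation}
Since $\beta(5^{J+1})\leq C_05^{d(J+1)}$, the first inequality fails for
at most $J/4+O(1)$ values of $j$.

Suppose that the second one fails for $j_1<\ldots<j_t$, where
$j_{i+1}-j_i\geq s+2$. For each $i$ choose $q_1$ elements of
$M_{5^{j_i+2}}$, of length at most $q_15^{j_i+2}$, that lie in distinct
left cosets of $M_{5^{j_i-s}}$. Form the products $g_t\ldots g_1$, with
$g_i$ taken from the $i$th set. They are all distinct, because
$g_{i-1}\ldots g_1\in M_{5^{j_i-s}}$. Hence
$q_1^t\leq C_0(q_15^{J+3})^d$, and $(s+2)t\leq J/4+O(1)$. So the second
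inequality also fails for at most $J/4+O(1)$ values of $j$.

Consequently, (\ref{formula:good}) holds for some $j$ with
$J/3\leq j\leq J$. Take $J=3\lceil\log_5n\rceil$ and $r=5^{j+2}$. Then
$n\leq r\leq n^4$ for large $n$.

Let $G_0$ and $H$ be the subgroups associated with $A=B_{5^j}$. We have
$H\subseteq B_{8\cdot5^j}\subseteq B_{r/3}$. The set
$(B_{5^{j-s}})^{q_0}$ lies in $A$, so it meets at most $q_0$ cosets of
$G_0$. Hence $G_0\cap M_{5^{j-s}}$ has index at most $q_0$ in
$M_{5^{j-s}}$, and $G_0\cap M_r$ has index at most $q_0q_1$ in $M_r$. Let
$N_r$ be the normal core of $G_0\cap M_r$ in $M_r$. Its index is at most
$q=(q_0q_1)!$, and $\gamma_{c+1}N_r\subseteq H$. This proves (a).

The group $G_0/H$ has a subnormal series with cyclic factors whose length
$l$ is bounded in terms of $c$. So a subgroup of $M_r$ of exponent
dividing $e$ has at most $qe^l|H|\leq qe^lC_0r^d$ elements.
\end{proof}

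\begin{lemma}\label{lemma:quotient}
There are a finite normal subloop $F\subseteq L$ and a finitely generated
subgroup of $M$ that is transitive on $L$ and maps onto $\Mlt(L/F)$.
\end{lemma}

\begin{proof}
The group $M$ is countable. Passing to an infinite subset of the good
$r$, we may assume that each element of $M$ belongs either to almost all
of the $N_r$ or to finitely many of them. The elements of the first kind
form a normal subgroup $N_\infty$ of index at most $q$. Set
$T_r=\gamma_{c+1}N_r$ and $T_\infty=\gamma_{c+1}N_\infty$. Each element of
$T_\infty$ lies in almost all of the $T_r$.

The loop $L'=L/T_\infty(1)$ has a virtually nilpotent multiplication
group, which is finitely generated by Proposition~\ref{prop:fg}. Choose a
finite set $\Sigma\subseteq M$ that contains the $\lambda_s$ with $s\in S$
and generates a group $G$ mapping onto $\Mlt L'$. Let
$\Sigma\subseteq B_\ell$, with $\ell\geq1$. Let $m$ and $C_1$ be the
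constants given for $G$ by Lemmas~\ref{lemma:pump} and \ref{lemma:rigid}.
Fix $n_0\geq m$ such that
\begin{equation}\label{formula:n0}
n-1\geq C_1\log\bigl(2\ell(m+1)n+2\bigr)\quad\text{for all } n>n_0.
\end{equation}

Next we choose $r$. For each translation $\tau$ by an element of the
finite set $\Sigma^{n_0}(1)$, take $h_\tau\in G$ acting on $L'$ as $\tau$
does. Set $u_\tau=h_\tau^{-1}\tau$ and
$R_\tau=\lceil C_1\log(|u_\tau|+2)\rceil$. Then
$u_\tau(y)\in T_\infty(y)$ for all $y\in L$. Fix $r$ in our subset so
large that $r\geq6$, that $M_r$ contains $G$ and all the $u_\tau$, and
that
\begin{gather}
u_\tau(y)\in T_r(y)\quad\text{for all $\tau$ and all }
y\in\Sigma^{R_\tau}(1),\label{formula:base}\\
R\geq C_1\log\bigl(3\ell(R+1)+4\bigr)\quad\text{for all }
R\geq\lfloor r/2\ell\rfloor.\label{formula:r}
\end{gather}

Write $T=T_r$ and $F=T(1)$. The group $T$ is finite and normal in $M_r$.
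Hence the sets $gF$ with $g\in G$ are finite $T$-orbits. Let $\mathcal P$
be the collection of these sets and $X$ their union. For $x\in X$ let
$\|x\|$ be the least $n$ such that $x\in gF$ for some $g\in\Sigma^n$. By
Lemma~\ref{lemma:scales}(a),
\begin{equation}\label{formula:short}
|x|\leq r/3+\ell\|x\|+1.
\end{equation}

Call $b\in X$ {\em tame} if for each of the two translations $\tau$ by $b$
there is $h\in G$ with $\tau P=hP$ for all $P\in\mathcal P$. We show that
every $b\in X$ is tame, by induction on $n=\|b\|$. Write $b\in T(b')$,
where $b'=g(1)$ and $g$ is a word with $n$ letters from $\Sigma$. It is
enough to treat the left translations.

\smallskip
{\em Step 1: $b'$ is tame.} If $n\leq n_0$, take $\tau=\lambda_{b'}$. The
element $u_\tau$ normalises $T$, so by (\ref{formula:base}) it preserves
the sets $g'F$ with $g'\in\Sigma^{R_\tau}$. By Lemma~\ref{lemma:rigid} it
preserves every member of $\mathcal P$, as required.

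Let $n>n_0$. For each reduction $w$ of $g$ the element $w(1)$ is tame.
Choose $\phi(w)\in G$ acting on $\mathcal P$ as $\lambda_{w(1)}$ does. Let
$h$ be the product given by Lemma~\ref{lemma:pump}, and let $h'$ be the
same product with each $\phi(w)$ replaced by $\lambda_{w(1)}$. Then $h'$
acts on $\mathcal P$ as $h$ does. The element $u=h'^{-1}\lambda_{b'}$ has
length at most $2\ell(m+1)n$.

Take $y\in X$ with $\|y\|<n$. It is tame, so $\rho_y$ acts on $\mathcal P$
as some $f\in G$. For each reduction $w$, both $\phi(w)T(y)$ and $fwF$ are
members of $\mathcal P$ containing the product $w(1)y$. So they coincide.
By (\ref{formula:pump}), $hT(y)=fgF$, and this set contains $b'y$. Hence
$u(y)\in T(y)$. As the members of $\mathcal P$ are finite, $u$ preserves
all the $g'F$ with $g'\in\Sigma^{n-1}$. By (\ref{formula:n0}) and
Lemma~\ref{lemma:rigid}, it preserves every member of $\mathcal P$. Thus
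$\lambda_{b'}$ acts on $\mathcal P$ as $h$.

\smallskip
{\em Step 2: $b$ is tame.} Set $u=\lambda_{b'}^{-1}\lambda_b$ and
$R=\max(n-1,\lfloor r/2\ell\rfloor)$. By (\ref{formula:short}),
$$|u|\leq r/3+2\ell n+2\leq3\ell(R+1)+2.$$
Take $y\in X$ with $\|y\|\leq R$. Either $\|y\|<n$ and $y$ is tame, or
$|y|\leq r$ by (\ref{formula:short}) and $\rho_y$ normalises $T$. In both
cases $\rho_y$ maps $gF$ onto a $T$-orbit, so $by\in T(b'y)$. Since $b'$
is tame, $T(b'y)=\lambda_{b'}T(y)$. Hence $u(y)\in T(y)$. By
(\ref{formula:r}) and Lemma~\ref{lemma:rigid}, $u$ preserves every member
of $\mathcal P$. This completes the induction.

\smallskip
The translations by the elements of $X$ therefore map $X$ onto itself, so
$X$ is a subloop. It contains $S$, and hence $X=L$. Thus $\mathcal P$ is
an $M$-invariant partition of $L$, on which $M$ acts as $G$ does. It
follows that $F$ is a normal subloop, and that the group generated by $G$
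and $T$ has the required properties.
\end{proof}

It remains to pass from $L/F$ to $L$. We now write $G$ for the subgroup
given by Lemma~\ref{lemma:quotient}, and $\Sigma\subseteq B_\ell$ for a
finite set that generates it. Bars denote images in $\bar L=L/F$ and in
$\bar M=\Mlt\bar L$. The group $\bar M$ is virtually nilpotent. Let $E$ be
the kernel of $M\to\bar M$, so that $M=EG$. The exponent of $E$ divides
$|F|!$. By Lemma~\ref{lemma:scales}(b), for good $r$ the group
$E_r=E\cap M_r$ has at most $Cr^d$ elements. In particular, $G\cap E$ is
finite.

The stabiliser of $1$ in $G$ is closed in the profinite topology. So $G$
has a nilpotent normal subgroup $N$ of finite index with
$N(1)\cap F=\{1\}$. Since $G$ is transitive, each $N$-orbit meets each
coset of $F$ at most once.

\begin{lemma}\label{lemma:period}
There is a normal subgroup $N'\subseteq N$ of finite index in $G$ such
that $\bar\lambda_{\nu(a)}\in\bar N\bar\lambda_a$ and
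$\bar\rho_{\nu(a)}\in\bar N\bar\rho_a$ for all $\nu\in N'$ and $a\in L$.
\end{lemma}

\begin{proof}
Let $m$ be the constant of Lemma~\ref{lemma:pump} for $\bar M$ and
$\bar N$. For $\nu\in N$, $a\in L$ and $j\in\Z$, let $\chi(j)$ be the
coset of $\bar\lambda_{\nu^j(a)}$ modulo $\bar N$. Apply
(\ref{formula:h}) in $\bar L$ to the word made of $m$ letters $\bar\nu$,
with $o=\bar\nu^j(\bar a)$. By the last assertion of
Lemma~\ref{lemma:pump}, $\chi(j+m)$ is a fixed function of
$\chi(j),\ldots,\chi(j+m-1)$.

A two-sided sequence in a finite set that obeys such a recursion is
periodic. Here its period divides $e=([\bar M:\bar N]^m)!$. So the
$e$th power of any element of $N$ has the required property for all $a$,
and the same is true for the right translations. Let $N'$ be the subgroup
generated by these powers. It has finite index because $N$ is finitely
generated and nilpotent.
\end{proof}

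We claim that if $n=|a|$ is large enough, there is $a_0\in L$ with
$|a_0|<n$ such that $\lambda_a\in G\lambda_{a_0}$ and
$\rho_a\in G\rho_{a_0}$.

Let $C_2$ be a constant to be fixed below, and choose a good $r$ with
$$C_2\log n\leq r\leq\lceil C_2\log n\rceil^4.$$
For large $n$ we have $G\subseteq M_r$, and hence $M_r=E_rG$. The
centraliser $N^*$ of $E_r$ in $N'$ is normalised by $G$ and centralised by
$E_r$, so it is normal in $M_r$. The group $E_r$ has a generating set with
at most $\log_2|E_r|$ elements. Therefore
$$[G:N^*]\leq[G:N']\cdot|\operatorname{Aut}E_r|
\leq\exp\bigl(C(\log r)^2\bigr).$$
Since $G$ is transitive, the orbit $N^*(a)$ contains an element $a_0$ with
$|a_0|\leq\ell[G:N^*]+1$. For any fixed $C_2$ this is less than $n$ when
$n$ is large.

By Lemma~\ref{lemma:period}, $\bar\lambda_a\bar\lambda_{a_0}^{-1}$ lies in
$\bar N$. By Proposition~\ref{prop:fg} applied to $\bar L$, it is the
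image of a word in $\Sigma$ with at most $Cn^C$ letters. The value of this
word lies in $N(G\cap E)$, and $G\cap E$ is finite. So
$\bar\lambda_a\bar\lambda_{a_0}^{-1}$ is the image of some $g\in N$ with
$|g|\leq Cn^C$. The element
$$u=\lambda_{a_0}^{-1}\,g^{-1}\lambda_a$$
lies in $E$ and satisfies $|u|\leq Cn^C$, where $C$ does not depend on
$C_2$.

If $|y|\leq r$, then $\rho_y$ normalises $N^*$, so $ay\in N^*(a_0y)$.
Hence $g^{-1}(ay)$ and $a_0y$ lie in one $N$-orbit. Since $u\in E$, they
also lie in one coset of $F$. Therefore they are equal, and $u(y)=y$.

Thus $u$ fixes every point of $\Sigma^R(1)$, where
$R=\lfloor(r-1)/\ell\rfloor$. Fix $C_2$ so large that
$R\geq C_1\log(Cn^C+2)$ for all large $n$, with $C_1$ as in
Lemma~\ref{lemma:rigid} for the present $\Sigma$. That lemma, applied to
the set $\{1\}$, shows that $u=1$. So $\lambda_a=g\lambda_{a_0}$. The
argument for $\rho_a$ is symmetric, and the claim is proved.

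By induction on $|a|$, the group $M$ is generated by $G$ and the
translations by the elements of bounded length. This proves
Lemma~\ref{lemma:key}, and with it Theorem~\ref{theorem:main}.\qed

\end{document}
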